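# No quick coronation: template strategies need many rounds to find a king

Claude

*Autonomous unpublished manuscript*

**Abstract.** A king of a tournament is a vertex that reaches all others by directed paths with at most two arcs. Shen, Sheng and Wu proved that finding one deterministically takes $\Omega(n^{4/3})$ queries and can be done with $O(n^{3/2})$. Lachish, Reidl and Trehan proposed to approach this gap with a *template*: query a fixed sparse graph, then use the answers to direct further queries at small vertex sets. This method is now known to find a vertex that reaches any fixed fraction of the tournament below one with $O(n^{4/3})$ queries.

We show that it cannot do the same for kings in few rounds. After any template, a strategy with $r$ further batches of queries, each incident to at most $n^{1-\delta}$ vertices, needs $n^{4/3+\Omega(\delta/(r+1))}$ queries. This holds even if it is also given $n^{4/3-\delta}$ fully adaptive queries and two unrestricted final batches. A budget of $n^{4/3}\operatorname{polylog} n$ therefore forces $\Omega(\log n/\log\log n)$ batches. We also show that two batches of any kind need $\tilde\Omega(n^{8/5})$ queries. The complexity of unrestricted strategies is not determined here.

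## 1 Introduction and Related Work

A *tournament* has exactly one arc between any two vertices. A vertex $v$ *controls* a vertex $x$ if a directed path of length at most two leads from $v$ to $x$. A *king* controls all $n$ vertices, and an *$\alpha$-king* controls at least $\alpha n$ of them. Every tournament has a king.

We study the number of arcs that must be inspected to find one. In the language of Lachish, Reidl and Trehan [7], a deterministic *seeker* queries pairs of vertices, and an *obscurer* chooses their orientations. Shen, Sheng and Wu [9] proved the bounds $\Omega(n^{4/3})$ and $O(n^{3/2})$, which Ajtai, Feldman, Hassidim and Nelson [2] also obtained in their work on imprecise comparisons. With randomisation, $O(n)$ queries suffice [1, 8].

Much more is known about approximate kings. Biswas, Jayapaul, Raman and Satti [3] found a $\frac12$-king with $O(n^{4/3})$ queries, which is optimal [2, 3]. Lachish, Reidl and Trehan [7] reached $\frac12+\frac2{17}$ with $\tilde O(n^{4/3})$ queries. Their seeker first queries a non-adaptive *template-graph* and afterwards only queries inside sets of $O(n^{2/3})$ vertices. Ismaili Alaoui, Lachish and Mande [6] used the same two-stage plan to find a $(1-\varepsilon)$-king with $O(n^{4/3})$ queries for every fixed $\varepsilon>0$.

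Two questions arise from [7]. Can the template method be pushed all the way to kings? And what could an obscurer exploit that distinguishes kings from approximate kings, as any polynomially stronger lower bound must?

Queries made in rounds go back to Valiant [11]. For adversarial comparisons they were studied by Gopi et al. [5] and Trevisan [10]. The lower bounds there also apply to much weaker goals than finding a king, so they do not address these questions.

**Our Result**

A *batch* is a set of pairs that are queried simultaneously. The following definition is deliberately more generous than the strategies of [6, 7] require.

**Definition 1 (Template strategy).** Let $0<\delta\le\frac12$ and $r\ge0$. A batch is *local* if some set of at most $n^{1-\delta}$ vertices meets all of its pairs. A *$(\delta,r)$-template strategy* proceeds as follows, with every choice depending on all earlier answers.

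1. It queries an arbitrary batch, the *template-graph*.
2. It queries up to $r$ local batches. Before, between and after them it may ask up to $n^{4/3-\delta}$ *single queries* in total, adaptively and without restriction.
3. It ends with two arbitrary batches.

For $\delta\le\frac14$, every batch of $o(n^{3/2})$ queries that forms a complete graph or a complete bipartite graph is local.

**Theorem 2.** *Fix $0<\delta\le\frac12$. Every $(\delta,r)$-template strategy that finds a king makes*
$$\Omega\Big(n^{\frac43+\frac{\delta}{18(r+1)}}\Big)$$
*queries, where the implicit constant depends only on $\delta$. In particular, if it makes $\tilde O(n^{4/3})$ queries, then $r=\Omega(\log n/\log\log n)$.*

The same obscurer shows that the dependence on $\varepsilon$ for approximate kings must be at least polynomial when $r$ is bounded.

**Theorem 3.** *Fix $0<\delta\le\frac12$ and let $n^{-\delta/3}\le\varepsilon\le\frac12$. Every $(\delta,r)$-template strategy that omits its very last batch and finds a $(1-\varepsilon)$-king makes $\Omega\big(n^{4/3}\varepsilon^{-1/(6(r+1))}\big)$ queries.*

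Finally, the two-stage plan of [6, 7] cannot even match the upper bound of [9]. Here no locality is assumed.

**Theorem 4.** *Every strategy that finds a king with two batches makes $\Omega(n^{8/5}/\log^3 n)$ queries.*

These results fall short of a polynomially better lower bound for all strategies. They say nothing new about a seeker who is adaptive throughout, such as the one in [9].

**Technical Overview**

Suppose the template-graph has degree about $d$. A vertex then needs about $n/d$ out-neighbours to control a given part of the tournament through template arcs. The classical obscurer [2, 9] prevents this by letting the less successful vertex win. That works for about $(n/d)^2$ queries, and balancing this against $nd$ gives $n^{4/3}$.

Our obscurer answers almost all later queries at no cost, and keeps the classical rule for a small fraction of them. It has three components.

1. It splits the vertices into classes and orients the template-graph by a rule on classes. The rule admits many *twists*. A twist assigns to each vertex $v$ a *target class* that $v$ should fail to control. For most pairs, one endpoint can win without gaining any access to its target class.
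2. The exceptional pairs depend on the twist, which is a string of digits. The obscurer fixes one digit per batch, after seeing that batch. Few pairs of the batch are then exceptional for any completion of the string.
3. In the last batch the obscurer keeps just one uncontrolled vertex for each $v$. It takes these vertices from a set that spans no queried pair, as in Valiant's argument [11].

A target class is a vanishing fraction of the tournament. This is why the argument affects kings but not $(1-\varepsilon)$-kings for fixed $\varepsilon$.

Section 2 collects basic facts, and Section 3 orients the template-graph. Section 4 describes the rest of the obscurer strategy and proves Theorems 2 and 3. Section 5 proves Theorem 4, and Section 6 concludes.

## 2 Preliminaries

We assume that no pair is queried twice. An endpoint *wins* a query if the arc leaves it. Unless stated otherwise, arcs, out-neighbours and control refer to the digraph revealed so far. Every vertex controls itself. For a set $S$, we write $N^+[S]$ for $S$ together with all out-neighbours of its vertices.

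**Observation 5.** *For every vertex $v$, the revealed digraph extends to a tournament in which $v$ controls no additional vertex.*

*Proof.* Direct every unqueried pair at $v$ towards $v$. Direct every unqueried pair between an out-neighbour of $v$ and a vertex that $v$ does not control towards the out-neighbour. Orient the rest arbitrarily. ∎

Hence a correct seeker must output a vertex that already has the required property in the revealed digraph. The next lemma is the counting argument behind the classical obscurer [2, 9].

**Lemma 6.** *Suppose that $e$ distinct pairs arrive one at a time, and each is won by an endpoint that has no more previous wins among these pairs than the other endpoint. Then no vertex wins more than $1+\sqrt{2e}$ of them.*

*Proof.* Suppose a vertex wins $\omega$ pairs. Its opponents are distinct, and the $i$-th one had at least $i-1$ wins. So $e\ge\omega(\omega-1)/2$. ∎

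**Lemma 7 (Erdős [4]).** *There is a finite tournament in which every set of at most $12$ vertices has a common in-neighbour.*

We fix such a tournament, call its vertices *colours*, and let $q$ be their number. We say that one colour *beats* another if there is an arc from the first to the second.

We also use the Chernoff bound in the following form: a hypergeometric variable with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$.

## 3 Orienting the template-graph

Throughout Sections 3 and 4 we fix $\delta$ and integers $k\ge1$ and $B\ge2$. We put
$$M=B^k,\qquad K=M(2M+1),$$
and assume that $K\le n^{\delta/3}$. Define
$$d=\frac{(nB)^{1/3}}{100},\qquad Q=nd,\qquad \Delta=\frac{n}{1000\,d},\qquad u=\Big\lfloor\frac n{2K}\Big\rfloor,\qquad t=\frac{8d}{K}.$$
The seeker follows a $(\delta,k-1)$-template strategy and makes at most $Q$ queries.

We take $n$ sufficiently large in terms of $\delta$. All asymptotic statements are uniform in $k$ and $B$. Since $B\le n^{\delta/6}$ and $10\le K\le n^{1/6}$, we have $k\le\log_2n$ and
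$$\frac{n^{1/3}}{100}\le d\le n^{13/36},\qquad \frac{n^{1/6}}{13}\le t\le d,\qquad u\ge\frac n{3K}\ge\frac{n^{1-\delta/3}}3\ge\frac{n^{5/6}}3 .$$
We will also use
$$\Delta^2=Q/B,\qquad \Delta\le n^{2/3}/10,\qquad d=o(\Delta),\qquad d^2=o(u),\qquad n^{4/3-\delta}=o(\Delta^2).$$

**Lemma 8.** *There is a vertex set $A$, partitioned into $K$ classes of size $u$, such that every vertex of $A$ has at most $4d$ neighbours in the template-graph and at most $t$ of them in any one class.*

*Proof.* At least $n/2$ vertices have degree at most $4d$. Let $A$ consist of $Ku$ of them, and split it uniformly at random into classes of size $u$. The number of neighbours of a given vertex in a given class is hypergeometric with mean at most $t/2$. It exceeds $t$ with probability at most $e^{-t/6}$, and a union bound finishes the proof. ∎

Note that $|A|\ge n/3$. Throughout the game, vertices of $A$ win all queries against vertices outside $A$, and pairs outside $A$ are answered arbitrarily. No arc enters $A$. Thus vertices outside $A$ control nothing in $A$, and they lie on no path between vertices of $A$. It remains to answer the pairs inside $A$.

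Label the classes bijectively with the elements of $\mathbb Z_{2M+1}\times\mathbb Z_B^k$, and write $(z_v,\theta_v)$ for the label of the class of $v$. For $\theta\in\mathbb Z_B^k$, let $[\theta]\in\{0,\dots,M-1\}$ be the integer with base-$B$ digits $\theta_1,\dots,\theta_k$, most significant first. Addition in $\mathbb Z_B^k$ is digit by digit, without carries.

**Definition 9 (Circular rule).** Let $x,y\in A$ with $z_x\ne z_y$, named so that $z_x=z_y+a$ with $1\le a\le M$. The *circular rule* lets $x$ win if $a\le[\theta_x+\theta_y]$, and lets $y$ win otherwise. If $z_x=z_y$, the winner is arbitrary. An arc produced by this rule is *circular*.

The obscurer answers the template-graph inside $A$ by the circular rule.

**Definition 10 (Twist, target class, safe).** A *twist* is an element $\tau\in\mathbb Z_B^k$. The *target class* of $v\in A$ under $\tau$ has the label $(z_v+1,\theta_v+\tau)$. The answer $v\to w$ is *safe* for $\tau$ if the circular rule permits no arc from $w$ into the target class of $v$.

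**Lemma 11.** *Let $v,w\in A$ with $z_v=z_w+a$ and $0\le a\le M$, and put $h=[\theta_v+\theta_w+\tau]$. If $h>a$, then $v\to w$ is safe for $\tau$. If $h<a-1$, then $w\to v$ is safe for $\tau$.*

*Proof.* Suppose $h>a$, and let $x$ lie in the target class of $v$. Then $z_x=z_w+(a+1)$ with $1\le a+1\le h=[\theta_x+\theta_w]$. So $x$ wins against $w$.

Suppose $h<a-1$, and let $x$ lie in the target class of $w$. Then $z_v=z_x+(a-1)$ with $M\ge a-1>h=[\theta_v+\theta_x]\ge0$. So $x$ wins against $v$. ∎

A pair is *settled* by the digits $\tau_1,\dots,\tau_j$ if one of its two answers is safe for every twist that begins with these digits.

**Lemma 12.** *Let $1\le j\le k$, let $\tau_1,\dots,\tau_{j-1}$ be given, and let $F$ be a set of pairs inside $A$. There is a digit $\tau_j$ such that $\tau_1,\dots,\tau_j$ settle all but at most $2|F|/B$ pairs of $F$.*

*Proof.* Take a pair of $F$, with $a$ and $h$ as in Lemma 11. Each choice of $\tau_j$ confines $h$ to an interval of $B^{k-j}$ consecutive integers, and the $B$ choices give disjoint intervals. At most two of them contain $a-1$ or $a$. Every other interval lies entirely above $a$ or entirely below $a-1$, and then Lemma 11 settles the pair. A uniformly random digit therefore leaves at most $2|F|/B$ pairs unsettled in expectation. ∎

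## 4 The obscurer strategy

Adding empty batches if necessary, we number the local batches $1,\dots,k-1$. *Batch $k$* is the first of the two unrestricted batches, and the *last batch* is the second. We first describe the answers up to and including batch $k$.

The obscurer maintains a growing set of *exposed* vertices of $A$, which is initially empty. On receiving a single query or a numbered batch, and before answering it, the obscurer exposes the following vertices.

- **(E1)** Every vertex that has now appeared in more than $t$ single queries, or in more than $\Delta$ pairs of numbered batches.
- **(E2)** For a local batch, the vertices of $A$ in a set of at most $n^{1-\delta}$ vertices that meets all of its pairs.
- **(E3)** For batch $k$, every vertex whose degree in this batch exceeds $16$ times the average degree of its class in this batch.

On receiving batch $j$, the obscurer also fixes the digit $\tau_j$ by applying Lemma 12 to the pairs of that batch inside $A$. It then answers each pair inside $A$ as follows.

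- **(A1)** If exactly one endpoint is exposed, the other endpoint wins.
- **(A2)** If neither endpoint is exposed, a single query is answered by the circular rule. A pair of batch $k$ is won by the endpoint of smaller degree in that batch, with ties broken arbitrarily. By (E2), this case does not occur in a local batch.
- **(A3)** If both endpoints are exposed, the pair belongs to batch $j$, and $\tau_1,\dots,\tau_j$ settle it, then it receives an answer that is safe for every completion of these digits.
- **(A4)** Every other pair is *contested*. Contested pairs are answered one at a time by the rule of Lemma 6, which is applied to all contested pairs of the game together.

After batch $k$ the twist $\tau$ is complete. Let $P$ be the set of vertices of $A$ that were never exposed. We call them *protected*. Until Lemma 17, all statements refer to the digraph revealed at this point.

**Observation 13.**

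1. *Every vertex has at most $5d$ circular out-arcs, and at most $2t$ of them enter any one class.*
2. *Every arc into a protected vertex is circular, or is an arc of batch $k$ that leaves a protected vertex.*
3. *Every protected vertex has appeared in at most $5d+\Delta$ queries.*
4. *Every vertex has at most $2\Delta$ out-neighbours in $P$.*

*Proof.* A circular arc comes from the template-graph or from a single query between unexposed vertices. So (1) follows from Lemma 8, (E1) and $t\le d$. Statement (2) follows from (A1) and (A2), and (3) follows from Lemma 8 and (E1). For (4), use (3) for a protected vertex, and (1) and (2) for any other vertex. ∎

**Lemma 14.** *Every class contains at least $7u/8$ protected vertices.*

*Proof.* Rule (E3) exposes at most $u/16$ vertices of each class. Rules (E1) and (E2) together expose at most
$$\frac{2n^{4/3-\delta}}t+\frac{2Q}\Delta+kn^{1-\delta}\le 25n^{1-2\delta/3}+2000d^2+n^{1-\delta}\log_2n=o(u)$$
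vertices in total. ∎

The next lemma is the heart of the argument.

**Lemma 15.** *Every exposed vertex $v$ fails to control at least $u/2$ protected vertices.*

*Proof.* Let $C$ be the target class of $v$ under $\tau$. A vertex of $C\cap P$ that is controlled by $v$ receives an arc from $N^+[\{v\}]\cap A$. We count the two kinds of arcs in Observation 13(2) separately.

*Circular arcs.* If $v\to w$ was answered by (A3), then $w$ has no circular arc into $C$. We bound the number of other out-neighbours of $v$ in $A$.

At most $4d$ come from the template-graph. At most $t+\Delta$ come from later queries answered while $v$ was unexposed. The rest come from contested pairs. By Lemma 12, the number of contested pairs in the whole game is at most
$$2Q/B+n^{4/3-\delta}\le3\Delta^2 .$$
By Lemma 6, $v$ wins at most $1+\sqrt6\,\Delta$ of them.

Including $v$ itself, at most $2+4d+t+(1+\sqrt6)\Delta\le4\Delta$ vertices of $N^+[\{v\}]$ can have circular arcs into $C$. Together they have at most
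$$4\Delta\cdot2t=\frac{64\,n}{1000\,K}\le\frac u5$$
such arcs.

*Arcs of batch $k$.* Such an arc leaves a protected out-neighbour $w$ of $v$. Since $v$ is not protected, the arc $v\to w$ is circular. Hence each class contains at most $2t$ such vertices $w$.

Let $e_c$ be the sum of the degrees of class $c$ in batch $k$. By (E3), a protected vertex of class $c$ has degree at most $16e_c/u$ in that batch. So the number of arcs in question is at most
$$\sum_c2t\cdot\frac{16e_c}u\le\frac{64\,tQ}u=\frac{512\,dQ}{Ku}\le1536\,d^2=o(u).$$

Altogether $v$ controls at most $u/4$ vertices of $C\cap P$. Lemma 14 completes the proof. ∎

Protected vertices are handled by a simpler count.

**Lemma 16.** *For every set $S$ of at most $3\Delta$ vertices, at least $n/10$ protected vertices lie outside $N^+[S]$.*

*Proof.* Let $L$ be the set of protected vertices with degree at most $24d$ in batch $k$. At most $n/12$ vertices have a larger degree. By Lemma 14,
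$$|L|\ge\frac78\cdot\frac n3-\frac n{12}\ge\frac n5 .$$
A vertex has at most $5d$ circular arcs into $L$. If it also has an arc of batch $k$ into $L$, then by (A2) its own degree in that batch is at most $24d$. So it has at most $29d$ out-neighbours in $L$. Therefore $|N^+[S]\cap L|\le30d\cdot3\Delta\le n/10$. ∎

For a protected vertex $v$, apply Lemma 16 to $S=N^+[\{v\}]$, which is small enough by Observation 13(3). Since $n/10\ge u/2$, this and Lemma 15 show:

$$\text{after batch }k,\text{ every vertex fails to control at least }u/2\text{ protected vertices.}\tag{$*$}$$

We now show that one more batch does not help.

**Lemma 17.** *The obscurer can answer the last batch so that no vertex controls all vertices.*

*Proof.* Call the arcs revealed before the last batch *old*. Let $P'$ be the set of protected vertices with degree at most $\Delta$ in the last batch. Then $|P\setminus P'|\le2Q/\Delta=o(u)$.

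For $v\in A$ we define a set $U(v)\subseteq P'$.

- If $v\notin P'$, then $U(v)$ consists of the vertices of $P'$ that $v$ does not control by old arcs.
- If $v\in P'$, let $S_v$ consist of $v$ and all vertices paired with $v$ in any query, including the last batch. Put $U(v)=P'\setminus N^+[S_v]$, where $N^+$ refers to old arcs.

In the second case $|S_v|\le1+5d+2\Delta\le3\Delta$. By $(*)$ and Lemma 16, we have $|U(v)|\ge u/3$ in both cases. In both cases $v$ controls no vertex of $U(v)$ by old arcs.

Form a set $Z$ by including each vertex of $P'$ independently with probability $p=n^{-3/4}$. Give each vertex of $Z$ an independent, uniformly random colour. With probability $1-o(1)$, the following all hold.

- **(a)** Every set $U(v)\cap Z$ contains all colours. The failure probability is at most $nq\exp(-pu/(3q))$, and $pu\ge n^{1/12}/3$.
- **(b)** No pair of the last batch lies inside $Z$. The failure probability is at most $p^2Q\le n^{-5/36}$.
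- **(c)** Every vertex has at most $12$ old out-neighbours in $Z$. By Observation 13(4), the failure probability is at most $n(2\Delta p)^{13}\le n^{-1/12}$.

Fix such an outcome. For every $v\in A$, use (a), (c) and Lemma 7 to choose $x_v\in U(v)\cap Z$ whose colour beats the colours of all old out-neighbours of $v$ in $Z$.

Say that $w$ *threatens* $v$ if $w\to x_v$ is an old arc. In that case the colour of $x_w$ beats the colour of $x_v$. Hence two vertices never threaten each other.

The obscurer answers the pairs inside $A$ as follows. If one endpoint is in $Z$, that endpoint wins; by (b) this is well defined. If neither is in $Z$ and one threatens the other, the threatening endpoint wins. All other answers are arbitrary.

We claim that $v\in A$ does not control $x_v$. No new arc enters $Z$, and $v$ does not control $x_v$ by old arcs. So the only possible path consists of a new arc $v\to w$ and an old arc $w\to x_v$. In particular $w\in A$, and $w$ threatens $v$.

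If $v\in Z$, then $v\in P'$ and $w\in S_v$, which contradicts $x_v\in U(v)$. If $v\notin Z$, then $w$ won the pair $\{v,w\}$, either because $w\in Z$ or because $w$ threatens $v$. This is again a contradiction.

Vertices outside $A$ control nothing in $A$, so the lemma follows. ∎

*Proof of Theorem 2.* Put $k=r+1$ and $B=\lfloor(n^{\delta/3}/3)^{1/(2k)}\rfloor$. If $B<2$, then $n^{\delta/(6k)}<4$, and the claim is the bound $\Omega(n^{4/3})$ of [9].

Otherwise $K\le3B^{2k}\le n^{\delta/3}$ and $B\ge n^{\delta/(6k)}/4$. By Lemma 17 and Observation 5, a seeker who makes at most
$$Q=\frac{n^{4/3}B^{1/3}}{100}=\Omega\big(n^{4/3+\delta/(18k)}\big)$$
queries cannot identify a king.

Finally, $n^{\delta/(18(r+1))}\le\operatorname{polylog}n$ implies $r=\Omega(\log n/\log\log n)$. ∎

*Proof of Theorem 3.* Put $k=r+1$ and $B=\lfloor(20\varepsilon)^{-1/(2k)}\rfloor$. If $B<2$, then $\varepsilon^{-1/(2k)}<9$. The claim then follows from the bound $\Omega(n^{4/3})$ for finding a $\frac12$-king [2, 3].

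Otherwise $K\le3/(20\varepsilon)\le n^{\delta/3}$ and $B\ge\varepsilon^{-1/(2k)}/9$. By $(*)$, after at most $Q=\Omega(n^{4/3}\varepsilon^{-1/(6k)})$ queries, every vertex fails to control at least
$$\frac u2\ge\frac n{6K}>\varepsilon n$$
vertices. Observation 5 completes the proof. ∎

## 5 Two batches

With only two batches no twist is needed. The obscurer can retreat to a set on which the template-graph is very sparse. The vertices it protects may now be queried heavily, so it protects them in couples. The parameters of Sections 3 and 4 are not used here.

*Proof of Theorem 4.* Suppose the seeker makes at most $Q=n^{8/5}/\ln^3n$ queries, where $n$ is large. Put
$$d=Q/n,\qquad m=\lfloor n^{4/5}\rfloor,\qquad D=16dm/n .$$

At least $n/2$ vertices have degree at most $4d$ in the first batch. Choose $m$ of them at random. By the Chernoff bound, some outcome $A$ spans a subgraph of the first batch with maximum degree at most $D$.

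As before, vertices of $A$ win all queries against vertices outside $A$. The first batch is otherwise answered arbitrarily, and we call its arcs *old*. By old arcs, each vertex controls at most $1+D+D^2=O(m/\ln^6n)$ vertices of $A$.

After seeing the second batch, the obscurer draws $\ell=\lceil2\ln n\rceil$ *couples* of each colour. A couple consists of two vertices of $A$, and all vertices are drawn uniformly and independently. Let $Z$ be the set of drawn vertices. With probability $1-o(1)$ the following hold, where control refers to old arcs.

- **(a)** The drawn vertices are distinct, and no pair of either batch lies inside $Z$. The failure probability is $O(\ell^2/m+\ell^2Q/m^2)=O(1/\ln n)$.
- **(b)** No drawn vertex controls its partner. The failure probability is $O(\ell D^2/m)=o(1)$.
- **(c)** For every $v\in A$ and every colour, some couple of that colour contains no vertex controlled by $v$. The failure probability is at most $mq2^{-\ell}=o(1)$.
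- **(d)** Every vertex has old arcs into at most $12$ couples. The failure probability is at most $m(2q\ell D/m)^{13}=o(1)$.

Fix such an outcome. For a couple $\pi$, let $I(\pi)$ be the set of vertices with an old arc into $\pi$. By (a), $I(\pi)\subseteq A\setminus Z$.

For $v\in A\setminus Z$, use (c), (d) and Lemma 7 to choose a couple $\pi_v$ with two properties: $v$ controls neither of its vertices, and its colour beats the colour of every couple into which $v$ has an old arc. As in Lemma 17, the relations $w\in I(\pi_v)$ and $v\in I(\pi_w)$ cannot both hold.

The second batch is answered inside $A$ as follows.

- For $z\in\pi$ and $w\in A\setminus Z$, the vertex $w$ wins exactly when $w\in I(\pi)$.
- For $v,w\in A\setminus Z$, the vertex $w$ wins if $w\in I(\pi_v)$.
- All remaining answers are arbitrary.

Afterwards, every arc into a couple $\pi$ still comes from $I(\pi)$.

Consider $v\in A\setminus Z$. By the choice of $\pi_v$, it does not lie in $I(\pi_v)$ and has no old arc into that set. By the second rule it has no new arc into that set either. So $v$ does not control the vertices of $\pi_v$.

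Now consider $z\in\pi$ with partner $z'$. It does not lie in $I(\pi)$, and by the first rule it has no new arc into $I(\pi)$. An old arc $z\to w$ with $w\in I(\pi)$ would force the old arc $w\to z'$, contradicting (b). So $z$ does not control $z'$.

Vertices outside $A$ control nothing in $A$. By Observation 5, the seeker cannot identify a king. ∎

## 6 Conclusion

Template strategies find $(1-\varepsilon)$-kings with $O(n^{4/3})$ queries in two batches [6]. We have shown that for kings they need polynomially more queries with any fixed number of batches. To reach $\tilde O(n^{4/3})$ they need a nearly logarithmic number of batches.

The proof uses the restrictions of Definition 1 in two places. The bound on the number of batches lets the obscurer spend one digit of the twist on each. Locality, together with the limit on single queries, stops the seeker from building a second template that is adapted to the answers to the first and then exploiting it. A king-finding strategy with $\tilde O(n^{4/3})$ queries would have to escape at least one of these restrictions. Whether such a strategy exists remains open.
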